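\documentclass[letterpaper,10pt,conference]{ieeeconf}
\usepackage{cite,amsmath,amssymb,mathrsfs}
\usepackage[lined,linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\RZ}{\mathsf{Z}}
\newcommand{\RW}{\mathsf{W}}
\newcommand{\RX}{\mathsf{X}}
\newcommand{\RY}{\mathsf{Y}}
\newcommand{\RU}{\mathsf{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\RCO}{R_{\text{CO}}}

\title{\LARGE \bf Polynomial-Time Codes for Communication for Omniscience and Successive Omniscience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In communication for omniscience (CO), each of $m$ users observes one component of a discrete multiple source and broadcasts messages until everyone knows all components. The optimal rates can be computed in polynomial time. For a general source, however, they are attained by random binning, or by structured codes whose analysis fixes $m$. We give explicit codes that attain every achievable rate vector to within $\epsilon$, with block length, encoding time and decoding time polynomial in both $m$ and $1/\epsilon$. The encoders are linear, rateless and independent of the source distribution. The decoders need only its marginal probabilities. Each user arranges its polarized symbols along diagonals of its own slope, and a counting property shows that a greedy decoder never gets stuck inside the Slepian-Wolf region.

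The same codes implement any number of stages of successive omniscience (SO) and attain the secret key capacity. They also extend to networks. We obtain codes of complexity polynomial in the network size that attain the cut-set bound for multicasting correlated sources over any wireline network, and that come within $O(m)$ bits of it over any Gaussian relay network.
\end{abstract}

\section{Introduction}

Consider $m$ users who privately observe correlated data and can broadcast to each other without noise. They reach \emph{omniscience} when each of them knows the data of all the others. Csisz\'ar and Narayan \cite{CN04} determined the rates that allow this \emph{communication for omniscience (CO)}, and showed that the least sum-rate gives the secret key capacity. To carry out CO one must first find good rates, and then encode and decode at those rates.

The first task has been studied at length. It was solved by submodular function minimization (SFM) for coded cooperative data exchange in \cite{CW14,Milo16} and for general sources in \cite{Ding18}. Ding, Sadeghi and Rakotoarivelo \cite{DSR19,DSR1} proposed a parametric (PAR) algorithm that reduces the cost to $m$ parametric SFM calls.

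Much less is known about the second task. Linear network codes solve it for finite linear sources \cite{CW14,Milo16}. For other sources, the binning in \cite{CN04} and the universal protocol in \cite{TW17} decode by exhaustive search. Concatenation \cite{Forney} confines this search to an inner code, but its cost remains exponential in $m$ and in the inverse of the gap $\epsilon$ to the optimum. Polar codes have a polynomial gap for one sender and one receiver \cite{GX15,HAU14}. They have been extended to Slepian-Wolf coding \cite{Ari12}, to several receivers \cite{HU14,YB14,WS14} and to key agreement for several classes of sources \cite{CBA15}. The multiuser analyses fix the number of users and let the block length grow. To our knowledge, no code for general CO has been shown to have complexity polynomial in $m$ and $1/\epsilon$. The difficulty is that one message must serve $m$ receivers, each of which needs to decode the senders in different orders.

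The same difficulty appears in two extensions of CO. In \emph{successive omniscience (SO)} \cite{Chan16,DSR19,DSR2}, subsets of users become locally omniscient first, and their messages must be reused in later stages. In a multihop network, random linear network coding attains the cut-set bound for correlated sources \cite{Ho06}, but source and network coding cannot be separated in general \cite{Rama06}, and the joint decoder is again a search. The schemes that approximate the capacity of noisy networks \cite{ADT11,Lim11,YA11} have the same drawback, which concatenation \cite{Dika10} removes only for a fixed network.

The purpose of this paper is to solve the second task. We construct one linear encoder per user, without reference to the source, whose output may be cut off at any length. We prove that a receiver decodes in polynomial time as soon as the lengths it has received satisfy its Slepian-Wolf constraints with slack $\epsilon$ (Theorem~\ref{thm:main}). Together with the PAR algorithm, this makes the whole of CO, and of multi-stage SO, polynomial.

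In the second part we let the users relay for each other over a memoryless network. We attain the noisy network coding condition of \cite{Lim11,YA11}, for symbolwise quantizers, in polynomial time (Theorem~\ref{thm:net}). This gives optimal codes for wireline networks. We then replace exact probabilities by arbitrary predictors (Theorem~\ref{thm:pred}), which gives near-optimal codes for Gaussian networks.

Several ingredients are borrowed. Running a Reed-Solomon code diagonally across polar blocks is due to Hassani and Urbanke \cite{HU14}, who used it for a single sender. Time offsets replace joint decoding by successive decoding in \cite{Rim01,YA11,Wang20}. Our offsets follow the pattern of ZigZag-decodable storage codes \cite{SG13}, and the resulting decoding wave resembles spatial coupling \cite{YPN13}. What is new is the counting property in Lemma~\ref{lem:count}. It lets every receiver find its own decoding order, at a cost polynomial in the number of senders and independent of the number of receivers.

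Section~\ref{sec:CO} describes the model and reviews the tools. Section~\ref{sec:diag} proposes the codes and proves the main theorem. Section~\ref{sec:SO} treats SO and secret keys, and Section~\ref{sec:net} treats networks.

\section{Communication for Omniscience}
\label{sec:CO}

Let $V=\{1,\dots,m\}$ with $m\ge2$. User $i$ observes $\RZ_i^N$, where the samples of $\RZ_V=(\RZ_i:i\in V)$ are i.i.d.\ and each $\RZ_i$ is a string of $b$ bits. We write $H(S)$ for the entropy of $\RZ_S$ and $r(S)=\sum_{i\in S}r_i$. Logarithms are to base $2$.

\subsection{Minimum Sum-rate Problem}

The achievable rate region for omniscience in $C\subseteq V$ is \cite{CN04}
\[
\mathscr R(C)=\{\rv_C\ge0: r(S)\ge H(S|C\setminus S),\ \forall S\subsetneq C\},
\]
and $\RCO(V)$ is the minimum of $r(V)$ over $\mathscr R(V)$. Given $\rv_V\in\mathscr R(V)$ and $\epsilon,\gamma\in(0,1)$, we look for a code of sum-rate at most $r(V)+\epsilon$ and error probability at most $\gamma$.

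The decoders access the source through a \emph{marginal oracle}. It returns, as a rational number, the probability that specified bits of $\RZ_V$ take specified values. The oracle runs in polynomial time if the distribution is given as a list of atoms with rational probabilities. It also does so for many sources of exponential support, such as binary linear sources and Markov trees. Unless stated otherwise, \emph{polynomial} means polynomial in $m$, $b$, $1/\epsilon$, $\log(1/\gamma)$ and, for decoding, the time of one oracle call.

\subsection{Existing Results}

\subsubsection{Reed-Solomon Syndromes}
Let $\omega_1,\omega_2,\dots$ be distinct elements of a field. The $c$th \emph{syndrome} of a vector $(w_j)$ is $\sum_jw_j\omega_j^{c-1}$. If at most $c$ entries of the vector are erased, they are determined by the other entries and the first $c$ syndromes, through a Vandermonde system.

\subsubsection{Source Polarization}
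Let $\RX$ be a bit with side information $\RY$, and let $\zeta(\RX|\RY)=2\E\sqrt{P(0|\RY)P(1|\RY)}$. For $n$ a power of two, the polar transform \cite{Ari09,Ari10} is an invertible linear map $\RX^n\mapsto\RU^n$. The posterior of $\RU_p$ given $(\RU^{p-1},\RY^n)$ is computed exactly, in polynomial time, from the $n$ single-sample posteriors.

\begin{lemma}[\cite{GX15,HAU14}]\label{lem:polar}
There are absolute constants $\beta>0$ and $n_0$ such that the following holds for all $(\RX,\RY)$ and $n\ge n_0$. With $\theta=2^{-\lceil n^\beta\rceil}$, at most $n(H(\RX|\RY)+n^{-\beta})$ indices $p$ have $\zeta(\RU_p|\RU^{p-1},\RY^n)>\theta^2$.
\end{lemma}

We need the constants to be independent of $(\RX,\RY)$, so a proof is included in Appendix~\ref{app:polar}.

\subsubsection{Guessing Polarized Symbols}
For a power of two $n$ chosen below, set
\begin{equation}\label{eq:par}
\begin{aligned}
&M=2m,\quad \delta=\epsilon/(6mb),\quad L=\lceil M^2/\delta\rceil,\\
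&K=bn,\quad \Delta=K(ML+1),\quad s=\lceil\log(3LK)\rceil,\\
&T=\lceil2(m+1)\Delta/\delta\rceil,\quad N=sLnT .
\end{aligned}
\end{equation}
A \emph{family} is a random vector $(\RW_v:v\in J)$ of $b$-bit variables with $J\subseteq\{1,\dots,M\}$. Until Section~\ref{sec:net}, the only family is the source.

A \emph{block} consists of $s$ rows of $n$ i.i.d.\ samples of the family. In each row, apply the polar transform to the $n$ first bits of $\RW_v$, then to the $n$ second bits, and so on. Concatenating the outputs gives $K$ bits per row. The $s$ bits in position $p$ form the $p$th \emph{symbol} of $v$, an element of $\F_{2^s}$. The $K$ symbols determine $\RW_v$ on the block.

Let $A\subseteq J\setminus\{v\}$. Suppose that we know $\RW_A$ on a block, and the symbols $1,\dots,p-1$ of $v$. To \emph{guess symbol $p$ given $A$}, compute the posterior of each of its $s$ bits. If each bit has a value of posterior at least $1-\theta$, output these values. Otherwise output an erasure. This takes polynomial time, since the oracle supplies the single-sample posteriors.

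\begin{lemma}\label{lem:guess}
For a suitable polynomial $n$, every family has sets $B(v,A)\subseteq\{1,\dots,K\}$ with
\begin{equation}\label{eq:B}
|B(v,A)|\le n\big(H(\RW_v|\RW_A)+b\delta\big)
\end{equation}
and the following property. For any collection of blocks with at most $2N$ samples in total, with probability at least $1-\gamma/2$, simultaneously for all $v$, $A$, $p$ and all blocks, the guess is not wrong, and it is not an erasure unless $p\in B(v,A)$.
\end{lemma}
\begin{proof}
Take $n\ge n_0$ with $n^{-\beta}\le\delta/4$. Apply Lemma~\ref{lem:polar} to each bit of $\RW_v$, with $\RW_A$ and the earlier bits of $\RW_v$ as side information. Let $B(v,A)$ collect the positions with $\zeta>\theta^2$. The chain rule gives \eqref{eq:B}.

For one transformed bit, let $q$ be the smaller of its two posterior probabilities. The probability that $q\le\theta$ and the likelier value is wrong is at most $\theta$. Outside $B(v,A)$ we have $\E q\le\zeta\le\theta^2$, so $\Pr(q>\theta)\le\theta$. A union bound over $v$, $A$ and all bits bounds the failure probability by $M2^M\cdot2bN\cdot2\theta$. As $N$ is polynomial in $n,m,b,1/\epsilon$ and $\theta\le2^{-n^\beta}$, a polynomial $n$ makes this at most $\gamma/2$.
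\end{proof}

We fix such an $n$ and call the samples \emph{regular} if the event in Lemma~\ref{lem:guess} occurs. The sets $B(v,A)$ are used only in the analysis.

\section{Diagonal Approach}
\label{sec:diag}

\subsection{Observations}

A receiver that decodes the senders one after another works at a corner point of its Slepian-Wolf region. A single receiver can reach any other point by time sharing. Several receivers in general cannot.

\begin{example}\label{ex:tri}
Let $\RZ_1=(\RW_a,\RW_b)$, $\RZ_2=(\RW_b,\RW_c)$ and $\RZ_3=(\RW_a,\RW_c)$, for independent uniform bits $\RW_a,\RW_b,\RW_c$. The unique optimal rate vector is $(\frac12,\frac12,\frac12)$. The corner points of user 3 are $(r_1,r_2)=(1,0)$ and $(0,1)$, and likewise for the other users. A time segment that is a corner point for everyone would need $r_1+r_2=r_2+r_3=r_1+r_3=1$ with all $r_i\in\{0,1\}$. This is impossible.
\end{example}

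A sender must therefore code across segments that a receiver decodes in different orders. If all senders use the same segments, the dependence is circular: user 1's codeword waits for user 2 on some segments, and user 2's waits for user 1 on the others. We break the circle by shifting the segments differently for each sender.

\subsection{Counting Property}

Split the $N$ samples into $LT$ blocks indexed by $(\ell,\tau)$, where $\ell\in\{1,\dots,L\}$ is the \emph{lane} and $\tau\in\{1,\dots,T\}$ is the \emph{time}. Let $\RU_v(\ell,\tau,p)$ be the $p$th symbol of $v$ in block $(\ell,\tau)$. If there is no such block, the symbol is zero and is never erased. The $t$th \emph{word} of $v$ is the vector of $LK$ symbols
\begin{equation}\label{eq:word}
w_v(t)=\big(\RU_v(\ell,\ t-Kv\ell-p,\ p)\big)_{1\le\ell\le L,\ 1\le p\le K}.
\end{equation}
Each symbol lies in exactly one word, and $w_v(t)$ involves only times in $[t-\Delta,t-1]$.

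The state of a decoder is a \emph{frontier} $t_v$ for each $v\in J$, meaning that all words $w_v(t)$ with $t<t_v$ are known. A fully known variable has $t_v=\infty$. Put $a_v(\ell)=t_v-Kv\ell$ and, for finite $t_v$,
\[
A_v(\ell)=\{u\in J: a_u(\ell)\ge a_v(\ell)+K\}.
\]
These are the variables \emph{ahead of $v$} in lane $\ell$.

Every entry of $w_v(t_v)$ in lane $\ell$ can be guessed given $A_v(\ell)$. Indeed, the entry in position $p$ lies in the block of time $a_v(\ell)-p$. The earlier symbols of $v$ in that block belong to earlier words. For $u\in A_v(\ell)$, symbol $p'$ of $u$ in that block belongs to the word of index
\[
a_v(\ell)-p+p'+Ku\ell\ \le\ t_u-K+p'-p\ <\ t_u .
\]
Let $e_v$ be the number of erasures obtained by guessing all of $w_v(t_v)$ in this way. The next lemma bounds their total for \emph{every} state.

\begin{lemma}\label{lem:count}
Let the samples be regular. Let $S\subseteq J$ have finite frontiers, and suppose that $J\setminus S\subseteq A_v(\ell)$ for all $v\in S$ and all $\ell$. Then
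\[
\sum_{v\in S}e_v\ \le\ Ln\big(H(\RW_S|\RW_{J\setminus S})+2|S|b\delta\big).
\]
\end{lemma}
\begin{proof}
Call a lane \emph{tied} if $|a_u(\ell)-a_v(\ell)|<K$ for some distinct $u,v\in S$. As a function of $\ell$, the difference $t_u-t_v-K(u-v)\ell$ is an arithmetic progression with step at least $K$ in absolute value. So each pair ties at most two lanes, and at most $M^2\le\delta L$ lanes are tied. They contribute at most $\delta L\cdot|S|K=Ln|S|b\delta$ erasures.

In any other lane, list $S$ as $v_1,v_2,\dots$ in decreasing order of $a_v(\ell)$. Then $A_{v_k}(\ell)=(J\setminus S)\cup\{v_1,\dots,v_{k-1}\}$. By regularity, \eqref{eq:B} and the chain rule, the lane contributes at most
\[
\sum_k|B(v_k,A_{v_k}(\ell))|\le n\big(H(\RW_S|\RW_{J\setminus S})+|S|b\delta\big)
\]
erasures. Summing over the lanes proves the lemma.
\end{proof}

\subsection{Diagonal Method}

User $i$ forms its words $w_i(1),\dots,w_i(T+\Delta)$, which contain all its symbols. Its \emph{stream} consists of $LK$ \emph{levels}, where level $c$ lists the $c$th syndromes of all these words. The stream is an $\F_2$-linear function of $\RZ_i^N$. The decoder is Algorithm~\ref{algo:dec}, which simply advances any sender it can.

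\begin{algorithm}[t]
\small
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{$A_0\subseteq C\subseteq V$, the samples $\RZ_{A_0}^N$, and the first $c_i$ levels of each $i\in C\setminus A_0$}
\Output{$\RZ_C^N$}
Use the family $J=C$; set $t_i\leftarrow\infty$ for $i\in A_0$ and $t_i\leftarrow1$ otherwise\;
\While{$S=\{i\in C:t_i<\infty\}$ is nonempty}{
For each $i\in S$, guess $w_i(t_i)$, given $A_i(\ell)$ in lane $\ell$\;
Choose $i\in S$ with $e_i\le c_i$; fail if there is none\;
Solve for the erased entries of $w_i(t_i)$ from its syndromes\;
$t_i\leftarrow t_i+1$; if $t_i>T+\Delta$, set $t_i\leftarrow\infty$\;
}
Invert the polar transforms\;
\caption{Diagonal Decoder}\label{algo:dec}
\end{algorithm}

\begin{theorem}\label{thm:main}
The block length $N$ is polynomial, and the encoders run in polynomial time and do not depend on the source distribution. For every source, with probability at least $1-\gamma$, the following holds simultaneously for all $A_0\subseteq C\subseteq V$ and all $\rv\ge0$ such that
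\begin{equation}\label{eq:SW}
r(S)\ge H(S|C\setminus S),\qquad\forall S\subseteq C\setminus A_0 .
\end{equation}
Algorithm~\ref{algo:dec} recovers $\RZ_C^N$ in polynomial time from $\RZ_{A_0}^N$ and the first $N(r_i+\epsilon/m)$ bits of the stream of each $i\in C\setminus A_0$.
\end{theorem}
\begin{proof}
A level has $s(T+\Delta)\le(1+\delta)N/(Ln)$ bits. If $r_i\le b$, then $\lceil Ln(r_i+2b\delta)\rceil$ levels occupy at most
\[
N(1+\delta)(r_i+3b\delta)\le N(r_i+5b\delta)\le N(r_i+\epsilon/m)
\]
bits. If $r_i>b$, the whole stream fits in the allowed length. Hence $c_i\ge\min\{LK,\ Ln(r_i+2b\delta)\}$.

Assume that the samples are regular. We show by induction that every iteration recovers one more word correctly. Since the known words are correct, no guess is wrong, so it suffices to find $i\in S$ with $e_i\le c_i$. Any $i\in S$ with $c_i=LK$ will do. If there is none, note that the users in $C\setminus S$ have infinite frontiers. Lemma~\ref{lem:count} and \eqref{eq:SW} then give
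\[
\sum_{i\in S}e_i\le Ln\big(r(S)+2|S|b\delta\big)\le\sum_{i\in S}c_i ,
\]
so such an $i$ exists.

Regularity of the family $\RZ_V$ is a single event that covers all $C$, $A_0$ and $\rv$. There are at most $m(T+\Delta)$ iterations. Each makes at most $mLK$ guesses and solves one linear system of order at most $LK$. All quantities in \eqref{eq:par} are polynomial.
\end{proof}

Taking $C=V$ and $A_0=\{j\}$ for each user $j$ solves the coding problem of Section~\ref{sec:CO}.

\begin{corollary}\label{cor:CO}
Given any $\rv_V\in\mathscr R(V)$, omniscience is attained in polynomial time with sum-rate at most $r(V)+\epsilon$ and error probability at most $\gamma$. For the rate vector returned by the PAR algorithm, the sum-rate is at most $\RCO(V)+\epsilon$.
\end{corollary}

\begin{example}
In Example~\ref{ex:tri}, consider the decoder of user 3. Here $a_1(\ell)-a_2(\ell)=t_1-t_2+K\ell$. A sender has about $n$ erasures in a lane where it is ahead of the other sender, and almost none where it is behind. Each sender supplies about $Ln/2$ syndromes per word. So whichever sender is ahead in fewer lanes can advance, and the decoder settles near $t_2-t_1=KL/2$. Users 1 and 2 find their own frontiers from the same streams.
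\end{example}

\subsection{Complexity}

A longer sequence is coded in frames of length $N$, with $\gamma$ divided by the number of frames. The time per sample then grows only polylogarithmically with the length. We have not tried to optimize the polynomials, whose degrees are large.

\subsubsection{Distributed Implementation}
Apart from the common parameters $m,b,\epsilon,\gamma$, an encoder needs only its own index and the length at which to stop. A decoder computes no entropies and performs no SFM. It does not need to know the rates in advance, because it uses whatever levels have arrived.

\subsubsection{The Oracle}
Some computational assumption on the source is unavoidable if one-way permutations exist. Let $\pi$ be one on $k$ bits, with hard-core bit $g$ \cite{GL89}, and let $(\RZ_1,\RZ_2)=(\pi(\RW),g(\RW))$ for a uniform $\RW$. Then $\RCO(V)=k-1+o(1)$. Polynomially many samples cannot be efficiently distinguished from those of two independent uniform sources, which need sum-rate $k+1$. The success of a protocol is easy to test, so no polynomial-time protocol approaches $\RCO(V)$ for this source.

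\section{Successive Omniscience}
\label{sec:SO}

A \emph{schedule} for SO consists of subsets $C_1,C_2,\dots$ of $V$, ending with $V$, and cumulative rate vectors $\rv^{(1)}\le\rv^{(2)}\le\cdots$ with $\rv^{(k)}_{C_k}\in\mathscr R(C_k)$. Schedules whose final sum-rate is $\RCO(V)$ are studied in \cite{Chan16,DSR19,DSR2}. Since a stream may be stopped and resumed anywhere, a schedule needs no further code design.

\begin{corollary}
Given a schedule, let user $i$ extend its broadcast in stage $k$ to the first $N(r_i^{(k)}+\epsilon/m)$ bits of its stream. With probability at least $1-\gamma$, for every $k$, each user in $C_k$ recovers $\RZ_{C_k}^N$ in polynomial time after stage $k$. The total excess rate is at most $\epsilon$, whatever the number of stages.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $C=C_k$ and $A_0=\{j\}$ for $j\in C_k$. One event covers all these choices.
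\end{proof}

The codes also allow helpers. If only the users in $A\subseteq V$ need omniscience, the constraints are $r(S)\ge H(S|V\setminus S)$ for $S\not\supseteq A$. The secret key capacity of $A$ is $H(V)$ minus the least sum-rate under these constraints \cite{CN04}.

\begin{corollary}
Given $\rv_V\ge0$ satisfying these constraints, the users in $A$ can agree in polynomial time on a key of rate $H(V)-r(V)-2\epsilon$. The key is common with probability at least $1-\gamma$. It is within total variation $\gamma$ of being uniform and independent of the broadcasts.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, the users in $A$ learn $\RZ_V^N$ from at most $N(r(V)+\epsilon)$ public bits. They apply a publicly chosen two-universal hash function. Enlarge $n$ polynomially so that the $(\gamma/4)$-smooth min-entropy of $\RZ_V^N$ is at least $N(H(V)-\epsilon/2)$ \cite{HR11} and $N\epsilon/2\ge2\log(4/\gamma)$. The leftover hash lemma \cite{HILL} gives the claim.
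\end{proof}

\section{Omniscience over Networks}
\label{sec:net}

Now let the users communicate through a memoryless network $P(y_V|x_V)$, possibly with cycles. In each use, user $i$ sends $\RX_i\in\{0,1\}^b$ and receives $\RY_i\in\{0,1\}^b$. Entropies are evaluated for independent uniform inputs. Other dyadic product input laws, and symbolwise quantizers of the outputs, are covered by making them part of the network. We assume a marginal oracle for $(\RX_V,\RY_V)$ as well.

Let $V_{\rm s}$ be the set of users with nonconstant sources, and $V_{\rm r}$ the set of users who must become omniscient. A \emph{cut} is a set $S\subseteq V$ that meets $V_{\rm s}$ and does not contain $V_{\rm r}$. Write $\bar S=V\setminus S$.

\begin{theorem}\label{thm:net}
Suppose that every cut $S$ satisfies
\begin{equation}\label{eq:NNC}
H(S|\bar S)+\epsilon\le I(\RX_S;\RY_{\bar S}|\RX_{\bar S})-H(\RY_S|\RX_V,\RY_{\bar S}).
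\end{equation}
Then all users in $V_{\rm r}$ recover $\RZ_V^N$ with probability at least $1-\gamma$, after at most $(1+\epsilon)N$ uses of the network. Encoding and decoding take polynomial time. The encoders use a public random string and depend on neither the source distribution nor the network.
\end{theorem}

By averaging, the public string can be fixed.

\begin{proof}
Since $H(\RX_S|\RX_{\bar S})=b|S|$, condition \eqref{eq:NNC} is equivalent to
\begin{equation}\label{eq:NNC2}
H(S|\bar S)+H(\RX_S,\RY_S|\RX_{\bar S},\RY_{\bar S})+\epsilon\le b|S| .
\end{equation}
We use two families. The first is the source, with times $1,\dots,T$. The second is $(\RX_V,\RY_V)$, where $\RX_i$ has index $2i-1$ and $\RY_i$ has index $2i$. It has times $1,\dots,T'$, where $T'=T+2(m+1)\Delta\le(1+\delta)T$. The network is used in order of time. Denote the words \eqref{eq:word} of user $i$ by $z_i(t)$, $x_i(t)$ and $y_i(t)$.

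\emph{Encoding.} Let $d_i(t)\in\F_{2^s}^{LK}$ be independent, uniform and public. User $i$ defines $x_i(t)$ by requiring that the first $LK$ syndromes of
\begin{equation}\label{eq:cw}
\big(z_i(t-\Delta),\ y_i(t-\Delta),\ x_i(t)-d_i(t)\big)
\end{equation}
vanish. The entries of $x_i(t)$ with times in $[1,T']$ become the symbols of $\RX_i$, and the others are discarded. The inverse polar transform gives the network inputs.

A symbol of time $\tau$ belongs to a word $x_i(t)$ with $t\le\tau+\Delta$. The word $y_i(t-\Delta)$ involves only times up to $t-\Delta-1<\tau$. So the encoder is causal. Moreover, each input symbol of time $\tau$ is a function of the source and the past, plus its own fresh entry of some $d_i(t)$. Hence the inputs of time $\tau$ are uniform given the past, and the samples of $(\RX_V,\RY_V)$ are i.i.d.\ with the nominal law. By Lemma~\ref{lem:guess}, both families are regular with probability at least $1-\gamma$. We assume this from now on.

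\emph{Decoding.} Receiver $j$ keeps a counter $t_i$ such that it knows the vectors \eqref{eq:cw} of user $i$ for all $t<t_i$. Thus $\RX_i$ has frontier $t_i$, while $\RZ_i$ and $\RY_i$ have frontier $t_i-\Delta$. We set $t_j=\infty$. The other counters start at $\Delta+2$, because \eqref{eq:cw} is zero for $t\le\Delta+1$.

If $t_i\le T'+1$, no entry of $x_i(t_i)$ was discarded, and the receiver can guess the three words in \eqref{eq:cw}, each within its family. If there are at most $LK$ erasures in total, it solves for them and increments $t_i$. It continues until no counter can advance. By regularity, every recovered word is correct.

The source of user $i$ is known once $t_i>T+2\Delta$. Suppose that the receiver stops with $t_{i_0}\le T+2\Delta$ for some $i_0\in V_{\rm s}$. One of the $m$ intervals
\[
(T+2g\Delta,\ T+2(g+1)\Delta],\qquad g=1,\dots,m,
\]
contains no counter. Let $S$ be the set of users whose counters lie below that interval. Then $i_0\in S$ and $j\notin S$, so $S$ is a cut. Also $t_i\le T'$ for all $i\in S$.

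For $i\in S$ and $i'\notin S$ we have $t_{i'}>t_i+2\Delta$. If $v$ is a variable of $i$ and $u$ is a variable of $i'$ in the same family, then in every lane
\[
a_u(\ell)\ge t_{i'}-\Delta-KML>t_i+K\ge a_v(\ell)+K .
\]
So Lemma~\ref{lem:count} applies to both families, with $|S|$ and $2|S|$ variables respectively. By \eqref{eq:NNC2}, the users in $S$ have at most
\[
Ln\big(b|S|-\epsilon+6|S|b\delta\big)\le LK|S|
\]
erasures in total. One of them can therefore advance, which is a contradiction. There are at most $mT'$ steps, each of polynomial cost.
\end{proof}

\subsection{Wireline Networks}

Consider noiseless links of integer capacities, each from one user to a set of users. Let $\kappa(S)$ be the total capacity of the links that start in $S$ and reach a user outside $S$. The outputs are copies of input bits, so the oracle is trivial and the right side of \eqref{eq:NNC} equals $\kappa(S)$.

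\begin{corollary}\label{cor:wire}
If $H(S|\bar S)+\epsilon\le\kappa(S)$ for every cut, the conclusion of Theorem~\ref{thm:net} holds. Here $b$ bounds the source lengths and the total capacity at each user.
\end{corollary}

The condition $H(S|\bar S)\le\kappa(S)$ is necessary by the cut-set bound. Corollary~\ref{cor:wire} thus attains the entire region of \cite{Ho06} in polynomial time.

\subsection{Predictors and Gaussian Networks}

Exact marginals may be hard to compute even when good predictions are easy. A \emph{predictor} for a family takes $v$, $A$ and the value of $\RW_A$, and assigns probabilities to the bits of $\RW_v$ one after another. We require that they can be computed to additive error $\eta$ in time polynomial also in $1/\eta$. Let $q(\RW_v|\RW_A)$ be their product along the true bits, and $h(v|A)=\E[-\log q(\RW_v|\RW_A)]$. For $S\subseteq J$, define
\[
\bar h(S)=\max\sum_kh\big(v_k\,\big|\,(J\setminus S)\cup\{v_1,\dots,v_{k-1}\}\big),
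\]
where the maximum is over all orderings $v_1,v_2,\dots$ of $S$. A marginal oracle gives a sampler, and a predictor with $\bar h(S)=H(\RW_S|\RW_{J\setminus S})$.

\begin{theorem}\label{thm:pred}
Suppose that each of the two families has a polynomial-time sampler and a predictor, instead of an oracle. Then Theorem~\ref{thm:net} holds under \eqref{eq:NNC2} with both conditional entropies replaced by $\bar h$. The encoders are unchanged. The decoders are randomized, and their time is polynomial in $1/\gamma$ rather than $\log(1/\gamma)$.
\end{theorem}

The proof is in Appendix~\ref{app:pred}.

In a real Gaussian network, user $k$ receives $\sum_ig_{ki}\tilde\RX_i+\mathsf N_k$. The gains are rational, the noises are independent standard Gaussians, and each input has power at most $1$. Let $G_S=(g_{ki})_{k\notin S,i\in S}$ and
\[
\Gamma(S)=\tfrac12\log\det(I+G_SG_S^{\top}).
\]
The cut-set bound implies that $H(S|\bar S)\le\Gamma(S)+|S|/2$ is necessary for every cut (see \cite{Lim11}).

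\begin{corollary}\label{cor:gauss}
If $H(S|\bar S)\le\Gamma(S)-6m$ for every cut, the conclusion of Theorem~\ref{thm:pred} holds for the Gaussian network, in time polynomial also in the bit length of the gains.
\end{corollary}

The proof is in Appendix~\ref{app:gauss}. In particular, a uniform message can be multicast within $O(m)$ bits of capacity in polynomial time. This is the order of the gap obtained by exhaustive decoding in \cite{Lim11}, although our constant is larger.

\section{Conclusion}

We showed that the optimal rates for CO can be attained, for any source with a marginal oracle, by explicit codes of complexity polynomial in the number of users and the inverse gap. The proof rests on one counting property: at any state of the decoder, the next words of the unfinished senders together contain no more erasures than their conditional entropy allows, up to a small excess. The same property gives polynomial-time codes for multi-stage SO, secret key agreement, wireline multicast of correlated sources and Gaussian relay networks.

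Two limitations remain. The polynomials have high degree, and it would be useful to know how close efficient codes can come to the block lengths of random binning. Also, Theorem~\ref{thm:net} uses symbolwise quantizers. We have not treated the general test channels of noisy network coding.

\appendices

\section{Proof of Lemma~\ref{lem:polar}}
\label{app:polar}

The argument follows \cite{GX15,HAU14,AT09}. Let $n=2^k$. For a uniform index $p$, the pair $(\RU_p;\RU^{p-1},\RY^n)$ arises from $(\RX;\RY)$ by $k$ independent steps. Each step takes two independent copies and forms, with equal probability, either $(\RX_1\oplus\RX_2;\RY_1,\RY_2)$ or $(\RX_2;\RX_1\oplus\RX_2,\RY_1,\RY_2)$. Call these the minus and plus steps. The conditional entropy is a martingale and is at least $\zeta^2$. Also, $\zeta^+=\zeta^2$ and $\zeta^-\le2\zeta-\zeta^2$ \cite{Ari10}.

Write $z=2\sqrt{P(0|\RY)P(1|\RY)}$. A minus step gives $z^-=\sqrt{1-(1-z_1^2)(1-z_2^2)}$, which is convex in each argument. By Jensen's inequality, $1-(\zeta^-)^2\le(1-\zeta^2)^2$. Hence $\zeta^-\ge\zeta$ and $1-\zeta^-\le(1-\zeta)^2(1+\zeta)$. For $\phi=\sqrt{\zeta(1-\zeta)}$ it follows that
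\[
\phi^+=\phi\sqrt{\zeta(1+\zeta)},\qquad\phi^-\le\phi\sqrt{(2-\zeta)(1-\zeta^2)} .
\]
The two radicands sum to $2-\zeta^2(1-\zeta)$. So the mean of the two square roots is less than $1$ on $(0,1)$, and it equals $1/\sqrt2$ at the endpoints. By continuity it is at most an absolute constant $\Lambda<1$.

Let $k_1=\lfloor ak\rfloor$ for a small absolute constant $a>0$, and put $k_0=k-k_1$ and $\rho=\Lambda^{k_0}$. After $k_0$ steps, $\E\phi\le\rho/2$. By Markov's inequality, $\min(\zeta,1-\zeta)\le\rho$ except with probability $\sqrt\rho$. The entropy martingale gives $\Pr(\zeta\ge1-\rho)\le H(\RX|\RY)+2\rho$.

Choose $a$ so that $2^{k_1}\rho\le1/2$ for all large $k$. Let $\zeta_j$ be the value after $j$ steps, and $\xi_j=2^{k-j}\zeta_j$. If $\zeta_{k_0}\le\rho$, then $\xi_{k_0}\le1/2$. A minus step does not increase $\xi_j$, and a plus step gives $\xi_{j+1}\le\xi_j^2$. Except with probability $e^{-k_1/8}$, at least $k_1/4$ of the last $k_1$ steps are plus steps. Therefore
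\[
\Pr\big(\zeta_k>2^{-2^{k_1/4}}\big)\le H(\RX|\RY)+2\rho+\sqrt\rho+e^{-k_1/8}.
\]
The lemma follows for a sufficiently small absolute $\beta$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:pred}}
\label{app:pred}

\emph{Calibration.} Fix $v$, $A$ and one bit $\RX$ of $\RW_v$. Let $q_1$ be the predicted probability that this bit is $1$, and let $\eta=\delta/24$. Compute deterministically a multiple $\mathsf Q$ of $\eta^2/4$ within $\eta^2/2$ of $(1-\eta)q_1+\eta/2$. Then $\mathsf Q\ge(1-\eta)^2q_1$ and $1-\mathsf Q\ge(1-\eta)^2(1-q_1)$. So $H(\RX|\mathsf Q)$ exceeds the expected logarithmic loss on this bit by at most $\delta/4$.

The pair $(\RX,\mathsf Q)$ takes polynomially many values. For any inverse polynomial $\eta'$, polynomially many fresh samples give an empirical law $\tilde P$ within total variation $\eta'$ of its true law, with exponentially small failure probability. For small $\eta'$, the conditional entropy $\tilde H$ under $\tilde P$ is at most $H(\RX|\mathsf Q)+\delta/4$.

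Guesses for this bit now use $\mathsf Q$ as side information and posteriors computed under $\tilde P$. Define $B(v,A)$ from these empirical laws. Lemma~\ref{lem:polar} bounds its size by the sum of $n(\tilde H+\delta/4)$ over the $b$ bits. Evaluating this sum upward to within $nb\delta/4$, we obtain a \emph{budget} $\nu(v,A)$ with
\[
|B(v,A)|\le\nu(v,A)\le\min\{K,\ n(h(v|A)+b\delta)\}.
\]

\emph{Decoding.} Advance a counter only when the budgets $\nu(v,A_v(\ell))$, summed over all lanes and the three variables of the user, total at most $LK$. Calibrate each pair $(v,A)$ when it is first needed. Only polynomially many pairs are needed, so all calibrations are accurate with probability at least $1-\gamma/2$.

The proof of Lemma~\ref{lem:count} bounds the total budget in the same way, with $\bar h$ in place of the conditional entropy. The argument for Theorem~\ref{thm:net} then shows that all counters in $V_{\rm s}$ pass $T+2\Delta$.

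The sequence of steps depends only on the calibration samples. Condition on them. Each guessed bit then uses a fixed set $A$, and its row of $n$ pairs $(\RX,\mathsf Q)$ has a law within $n\eta'$ of $\tilde P^n$. Given the true earlier values, the bit is guessed wrongly, or is erased outside $B(v,A)$, with probability at most $2\theta+n\eta'$. The $m$ receivers guess at most $6m^2bN$ bits in total. Their $\theta$ terms sum to at most $\gamma/4$, since $n$ was chosen with $2^{M+2}MbN\theta\le\gamma/2$ and $24m^2\le2^{M+2}M$. Taking $\eta'\le\gamma/(24m^2bNn)$ completes the proof. \hfill$\blacksquare$

\section{Proof of Corollary~\ref{cor:gauss}}
\label{app:gauss}

Let $G=(g_{ki})$ and $g=\max\{1,\max|g_{ki}|\}$. Increase $b$ if necessary so that $D=2^{b-1}\ge2mg$. Identify $b$-bit strings with the integers in $[-D,D-1]$, in lexicographic order. User $i$ transmits $\RX_i/D$, which meets the power constraint. Let $\RY_k$ be the integer in this range nearest to the signal received by user $k$. The noiseless signal lies in the range, so
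\begin{equation}\label{eq:noise}
|\RY_k-(G\RX/D)_k|\le|\mathsf N_k|+\tfrac12 .
\end{equation}
This family can be sampled in polynomial time with negligible error.

Consider the auxiliary Gaussian model in which the $\RX_i$ are independent $\mathcal N(0,D^2)$ and $\RY=G\RX/D+\mathsf N$. Let $\mu$ and $\sigma^2$ be the conditional mean and variance of variable $v$ given the variables in $A$, in that model. Then $\sigma\ge1$. Indeed, given all other variables, an output has variance $1$ and an input has variance at least $D^2/(1+mg^2)\ge1$.

Predict $q(w)\propto2^{-|w-\mu|/\sigma}$ on $[-D,D-1]$, with $\mu$ evaluated at the actual values. The bitwise probabilities are ratios of geometric sums and can be computed efficiently. The normalizing constant is at most $2/(1-2^{-1/\sigma})\le4\sigma$. With $\xi=(w-\mu)/\sigma$,
\[
-\log q(w)\le\log(4\sigma)+|\xi|\le\log\sigma+\tfrac52+\tfrac12\xi^2 .
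\]

Fix a cut $S$ and any ordering of its $2|S|$ input and output variables. The product of their variances $\sigma^2$ is the determinant of their conditional covariance in the auxiliary model. There, $\RX_S$ has covariance $D^2(I+G_S^\top G_S)^{-1}$ given $(\RX_{\bar S},\RY_{\bar S})$, and $\RY_S$ has covariance $I$ given $(\RX_V,\RY_{\bar S})$. Hence
\[
\textstyle\sum\log\sigma=(b-1)|S|-\Gamma(S).
\]
Extend the ordering by placing the variables of $\bar S$ first. The squares of all $2m$ normalized innovations sum to the quadratic form of the auxiliary density. So
\[
\textstyle\sum\xi^2\le\|\RX\|^2/D^2+\|\RY-G\RX/D\|^2 .
\]
By \eqref{eq:noise}, the right side has expectation at most $13m/4$ under the actual law. Since $|S|\le m-1$, the value of $\bar h$ on these variables is at most
\[
b|S|-\Gamma(S)+4|S|+\tfrac{13}{8}m\ \le\ b|S|-\Gamma(S)+6m-4 .
\]
Together with $H(S|\bar S)\le\Gamma(S)-6m$, this gives the hypothesis of Theorem~\ref{thm:pred}. \hfill$\blacksquare$

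\end{document}
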